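\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\qed{\hfill $\Box$\medskip}
\def\pf{\noindent{\it Proof.} }
\def\IR{{\bf R}}
\def\IC{{\bf C}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bF{{\bf F}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bzero{{\bf 0}}
\def\cH{{\cal H}}
\def\cY{{\cal Y}}
\def\SH{{\cal S}({\cal H})}
\def\FH{{\cal F}({\cal H})}
\def\cl{{\bf cl}\,}
\def\conv{{\bf conv}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{A short proof of the star-shapedness of\\ joint higher rank numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\large\bf Abstract}

Li and Poon proved that the joint rank $k$-numerical range of $m$
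self-adjoint operators is star-shaped in large dimension, and that the joint
infinite rank numerical range is convex. We give a self-contained proof
based on one elementary operation, which moves a single diagonal entry of a
diagonal compression along a line segment. The proof uses neither Tverberg's
theorem nor a perturbation expansion of compressed matrices. It lowers the
dimension required by Li and Poon from order $km^3$ to order $km^2$, and an
example shows that this order is optimal.

\medskip
{\bf AMS Subject Classification} 47A12, 15A60, 52A30, 81P68.

{\bf Keywords} Joint higher rank numerical range, star center,
quantum error correction, least squares.

\section{Introduction}

A quantum channel with error operators $T_1,\dots,T_r$ can be corrected on
a subspace exactly when every product $T_i^*T_j$ compresses to a scalar on
that subspace \cite{KL}. Taking real and imaginary parts, one is led to ask
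which scalars occur as simultaneous compressions of self-adjoint operators.

Let $\SH$ be the set of bounded self-adjoint operators on a complex Hilbert
space $\cH$, and let $\FH$ consist of those having finite rank. Throughout,
$\bA=(A_1,\dots,A_m)\in\SH^m$ with $m\ge1$. The {\it joint rank
$k$-numerical range} $\Lambda_k(\bA)$ is the set of
$\ba=(a_1,\dots,a_m)\in\IR^m$ for which some orthogonal projection $P$ of
rank $k$ satisfies
$$PA_jP=a_jP,\qquad j=1,\dots,m.$$
Projections of infinite rank define $\Lambda_\infty(\bA)$, and
$W(\bA)=\Lambda_1(\bA)$ is the {\it joint numerical range}. A point of a set
is a {\it star center} if the set contains the segment from that point to
each of its other points. A set with a star center is {\it star-shaped}.
We write $S_k(\bA)$ for the set of star centers of $\Lambda_k(\bA)$, and
$\cl$ and $\conv$ for closure and convex hull.

The main results of Li and Poon \cite[Theorems 3.1, 3.4 and 4.2]{LP} are as
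follows.
\begin{itemize}
\item[(I)] If $\hat k\ge(m+2)k$, then
$\conv\Lambda_{\hat k}(\bA)\subseteq S_k(\bA)$.
\item[(II)] If $\dim\cH\ge((m+2)k-1)(m+1)^2$, then $\Lambda_k(\bA)$ and its
closure are star-shaped.
\item[(III)] If $\cH$ is infinite dimensional, then $\Lambda_\infty(\bA)$ is
convex, and it equals each of $\bigcap_kS_k(\bA)$, $\bigcap_k\Lambda_k(\bA)$
and $\bigcap\{W(\bA+\bF):\bF\in\FH^m\}$.
\end{itemize}
The difficulty in (II) is to show that $\Lambda_{\hat k}(\bA)$ has a point.
Following Knill, Laflamme and Viola \cite{KLV}, the proof in \cite{LP} first
compresses the operators to large diagonal matrices and then invokes
Tverberg's partition theorem \cite{Tv}. The proof of (III) there depends on
star-shapedness, and so on the same theorem. The extension to matricial
ranges in \cite{LLPS} quotes this existence result. M\"uller and Tomilov
\cite{MT} avoid it in infinite dimensions by an induction on the number of
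operators, but each step multiplies the dimension by a constant, so their
argument does not give (II).

Recently Zhang \cite{Z} showed that $\Lambda_k(\bA)\ne\emptyset$ for $k\ge2$
and $\dim\cH\ge k(m+1)-1$, and Liu \cite{L} obtained the sharp condition
$\dim\cH\ge m+2$ for $k=2$. (We know \cite{Z} only through the account in
\cite{L}.) Both minimize the squared norms of the traceless parts of the
compressions and add up second variations. These are the closest
predecessors of our Theorem \ref{exist}: neither its linear bound nor the use
of least squares is new, and Zhang's bound is smaller than ours by two.

The purpose of this paper is to prove (I)--(III) from first principles, as
simply as we can. The point is to minimize only over compressions that are
already diagonal. Such a compression is just a list of $k$ points of $\IR^m$,
and one spare vector lets us move any one of these points along a straight
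segment while the others stay fixed. Existence then follows from a one-line
inequality, the one that ends Roudneff's proof of Tverberg's theorem
\cite{R} (see \cite[Section 1.2]{BS}). No partitions or general position
arguments are needed, and there is no matrix function to expand. The same
move proves (I).

The paper is arranged as follows. Section 2 describes the move and proves
that $\Lambda_k(\bA)$ is non-empty. Section 3 proves (I) and (II) under
weaker hypotheses; a reader interested only in these needs Proposition
\ref{move} and Theorems \ref{exist}, \ref{center} and \ref{star}. That
section also treats the sharper results of \cite{LP} for $k=1$ and gives the
example mentioned in the abstract. Section 4 proves (III). No proof relies on
a cited result.

\section{Non-emptiness of $\Lambda_k(\bA)$}

For $x\in\cH$, put
$$q(x)=(\la A_1x,x\ra,\dots,\la A_mx,x\ra)\in\IR^m.$$
Call an orthonormal list $(x_1,\dots,x_k)$ a {\it frame} if
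$\la A_jx_i,x_l\ra=0$ for all $j$ and all $i\ne l$. Thus
$\ba\in\Lambda_k(\bA)$ if and only if there is a frame with
$q(x_1)=\dots=q(x_k)=\ba$. In that case $q(y)=\ba$ for every unit vector $y$
in the span of the frame. The Euclidean norm is denoted by $|\cdot|$.

\begin{proposition}\label{move}
Let $(x_1,\dots,x_k)$ be a frame, where $k\ge0$, and let $\cY$ be a subspace
of $\cH$ with $\dim\cY>k(m+1)$. Then there is a unit vector $y\in\cY$ with
the following properties.

{\rm (a)} The list $(x_1,\dots,x_k,y)$ is a frame.

{\rm (b)} For any one index $i$ and any $t\in[0,1]$, the list
$(x_1,\dots,x_k)$ remains a frame when $x_i$ is replaced by
$x=\sqrt{1-t}\,x_i+\sqrt t\,y$, and
$$q(x)=(1-t)\,q(x_i)+t\,q(y).$$
\end{proposition}

\pf Take a unit vector $y\in\cY$ orthogonal to the $k(m+1)$ vectors $x_l$ and
$A_jx_l$. Since each $A_j$ is self-adjoint, (a) holds. For $l\ne i$, both
$x_i$ and $y$ are orthogonal to $x_l$ and $A_jx_l$, and hence so is $x$. The
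cross terms in $\|x\|^2$ and $q(x)$ vanish by (a), which gives (b). \qed

\begin{theorem}\label{exist}
If $\dim\cH>k(m+1)$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

\pf After compressing to a subspace, we may suppose that
$\dim\cH=k(m+1)+1$. The frames of length $k$ form a compact set, which is
non-empty by Proposition \ref{move} (a). Choose a frame and a point
$\ba\in\IR^m$ minimizing
$$\sum_{i=1}^k|q(x_i)-\ba|^2 .$$
The minimum exists because, for each frame, the best $\ba$ is the mean of the
$q(x_i)$. In particular, the vectors $\bc_i=q(x_i)-\ba$ add up to $\bzero$.

Take $y$ from Proposition \ref{move} with $\cY=\cH$, and put $\bb=q(y)-\ba$.
By part (b), any one $\bc_i$ can be changed to $\bc_i+t(\bb-\bc_i)$,
$0\le t\le1$, with the others unchanged. This cannot shorten $\bc_i$, so
$\bc_i\cdot(\bb-\bc_i)\ge0$. Summing over $i$,
$$\sum_{i=1}^k|\bc_i|^2\le\Big(\sum_{i=1}^k\bc_i\Big)\cdot\bb=0 .$$
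Hence $q(x_i)=\ba$ for every $i$. \qed

\begin{remark}\rm
Little is lost in this argument. Weaver \cite[Section 2]{W} observed that
$\Lambda_k(\bA)$ can be empty when $\dim\cH=(k-1)(m+1)$, and conjectured that
one more dimension always suffices. We do not settle that conjecture, and it
is not needed here.
\end{remark}

\section{Star-shapedness of $\Lambda_k(\bA)$}

The star centers of any set $S\subseteq\IR^m$ form a convex set. Indeed, if
$\ba,\ba'$ are star centers and $\bb\in S$, then the triangle with these three
vertices lies in $S$, being the union of the segments from $\ba$ to the
points of $[\ba',\bb]$.

The next theorem contains (I) and \cite[Corollary 3.2]{LP}, because
$(m+2)k>k(m+1)$. Mixing vectors from two scalar compressions is also the
method of \cite{LP} and \cite{MT}, and the threshold below corresponds to the
one stated in \cite{MT} for infinite dimensional spaces.

\begin{theorem}\label{center}
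Let $\hat k>k(m+1)$. Every point of $\conv\Lambda_{\hat k}(\bA)$ is a star
center of $\Lambda_k(\bA)$, and every point of
$\conv\cl(\Lambda_{\hat k}(\bA))$ is a star center of $\cl(\Lambda_k(\bA))$.
\end{theorem}

\pf Let $\ba\in\Lambda_{\hat k}(\bA)\subseteq\Lambda_k(\bA)$,
$\bb\in\Lambda_k(\bA)$ and $t\in[0,1]$. Choose a $\hat k$-dimensional subspace
$\cY$ whose unit vectors all have $q(y)=\ba$, and a frame with
$q(x_1)=\dots=q(x_k)=\bb$. For $i=1,\dots,k$ in turn, apply Proposition
\ref{move} (b) to the current frame, the subspace $\cY$ and the index $i$. The
result is a frame on which $q$ has the constant value $(1-t)\bb+t\ba$. So this
point lies in $\Lambda_k(\bA)$.

Taking limits in $\ba$ and $\bb$ gives the same conclusion for the closures.
Finally, star centers form a convex set, so we may pass to convex hulls. \qed

\begin{theorem}\label{star}
If $\dim\cH\ge k(m+1)^2+m+2$, then $\Lambda_k(\bA)$ and
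$\cl(\Lambda_k(\bA))$ are star-shaped.
\end{theorem}

\pf For $\hat k=k(m+1)+1$ the hypothesis says that $\dim\cH>\hat k(m+1)$.
Hence $\Lambda_{\hat k}(\bA)\ne\emptyset$ by Theorem \ref{exist}, and Theorem
\ref{center} applies. \qed

This proves (II), since
$$((m+2)k-1)(m+1)^2\ \ge\ (k+1)(m+1)^2\ >\ k(m+1)^2+m+2 .$$

For $k=1$, Li and Poon obtain better bounds by a case analysis of bordered
matrices \cite[Proposition 3.5, Theorems 3.6 and 3.7]{LP}. They assume
$\hat k>(m+1)/2$ and $\dim\cH\ge\lfloor(m+1)/2\rfloor(m+1)^2$, respectively.
Both of those theorems are contained in the following one.

\begin{theorem}\label{rankone}
If $\hat k>m/2$, then every point of $\conv\Lambda_{\hat k}(\bA)$ is a star
center of $W(\bA)$. In particular, $W(\bA)$ is star-shaped if
$\dim\cH>(m+1)(\lfloor m/2\rfloor+1)$.
\end{theorem}

\pf Let $\ba\in\Lambda_{\hat k}(\bA)$. Replacing $A_j$ by $A_j-a_jI$, we may
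suppose that $\ba=\bzero$, so that $q$ vanishes on a subspace $\cY$ of real
dimension $2\hat k>m$. Given a unit vector $x$, choose a nonzero $y\in\cY$
solving the $m$ real equations ${\rm Re}\,\la A_jx,y\ra=0$. Then
$q(x+sy)=q(x)$ for all real $s$, while $\|x+sy\|^2$ takes every value in
$[1,\infty)$. Normalizing $x+sy$ shows that $tq(x)\in W(\bA)$ for $0<t\le1$.
Thus $\bzero$ is a star center, and we may pass to the convex hull as before.
The last assertion follows from Theorem \ref{exist}. \qed

Non-emptiness needs only a dimension of order $km$. The following example
shows that star-shapedness does need the order $km^2$ of Theorem \ref{star}.

\begin{example}\rm
Let $s\ge1$, and let $\cH$ be the direct sum of copies of $\IC^k$ indexed by
the pairs $(i,r)$ with $1\le i\le s$ and $0\le r\le s$. Let $P_i$ project onto
the copy $(i,0)$, and let $Q_i$ project onto the sum of the copies $(i,r)$
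with $r\ge1$. For $1\le r\le s$, let $T_r$ carry the copy $(i,r)$ identically
onto the copy $(i,0)$ for each $i$, and vanish on all other copies. Let $\bA$
consist of the $P_i$, the $Q_i$, and the real and imaginary parts of the
$T_r$. Then
$$m=4s,\qquad \dim\cH=ks(s+1)>km^2/16,$$
and $\Lambda_k(\bA)$ is non-empty but not star-shaped.
\end{example}

To see this, write the points of $\Lambda_k(\bA)$ as
$(\alpha,\beta,z)\in\IR^s\times\IR^s\times\IC^s$. Such a point comes from an
isometry $\IC^k\to\cH$ whose $k\times k$ blocks $X_{ir}$ satisfy
$$X_{i0}^*X_{i0}=\alpha_iI,\qquad
\sum_{r\ge1}X_{ir}^*X_{ir}=\beta_iI,\qquad
\sum_iX_{i0}^*X_{ir}=z_rI\quad(r\ge1).$$
In particular, $\alpha_i,\beta_i\ge0$ and $\sum_i(\alpha_i+\beta_i)=1$. As
$X_{i0}$ is square, we also have $X_{i0}X_{i0}^*=\alpha_iI$. For a fixed unit
vector $v\in\IC^k$, the vectors $w_i=(X_{i0}^*X_{ir}v)_{r=1}^s$ therefore have
norms $\sqrt{\alpha_i\beta_i}$, and their sum has norm $|z|$. Hence
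\begin{equation}\label{triangle}
\sqrt{\alpha_i\beta_i}\le|z|+\sum_{l\ne i}\sqrt{\alpha_l\beta_l},
\qquad i=1,\dots,s.
\end{equation}
Let $e_1,\dots,e_s$ be the standard basis of $\IR^s$. The copies $(i,0)$ and
$(i,1)$ show that $(e_i,0,0)$ and $(0,e_i,0)$ belong to $\Lambda_k(\bA)$.
Given any $\ba=(\alpha,\beta,z)\in\Lambda_k(\bA)$, choose $i$ with
$\alpha_i+\beta_i>0$. Put $\bb=(e_i,0,0)$ if $\beta_i>0$, and $\bb=(0,e_i,0)$
otherwise. At the point $(1-t)\bb+t\ba$, the left side of (\ref{triangle}) is
at least a positive multiple of $\sqrt{t(1-t)}$, while the right side is a
constant multiple of $t$. So (\ref{triangle}) fails for small $t>0$, and
$\ba$ is not a star center. \qed

\section{Convexity of $\Lambda_\infty(\bA)$}

We turn to (III), whose proof does not need Theorem \ref{exist}. The chain of
inclusions and the inductive construction are those of \cite{LP}. The finite
rank perturbation, which removes the need to find a star center at each step,
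is the scalar case of one used in \cite[Section 3]{LLPS}.

\begin{theorem}
If $\cH$ is infinite dimensional, then
$$\Lambda_\infty(\bA)=\bigcap_{k\ge1}S_k(\bA)=\bigcap_{k\ge1}\Lambda_k(\bA)
=\bigcap\{W(\bA+\bF):\bF\in\FH^m\},$$
and this set is convex.
\end{theorem}

\pf We show that each set is contained in the next, and the last in the first.
By Theorem \ref{center},
$$\Lambda_\infty(\bA)\subseteq\Lambda_{k(m+1)+1}(\bA)\subseteq S_k(\bA)
\subseteq\Lambda_k(\bA)$$
for every $k$, which gives the first two inclusions. If $\bF\in\FH^m$, the
common kernel of $F_1,\dots,F_m$ has finite codimension $r$, so it contains a
unit vector from every subspace of dimension $r+1$. Thus
$\Lambda_{r+1}(\bA)\subseteq W(\bA+\bF)$, which gives the third.

Now suppose that $\ba\in W(\bA+\bF)$ for all $\bF\in\FH^m$. After a
translation, $\ba=\bzero$. We claim that any frame $(x_1,\dots,x_n)$, $n\ge0$,
on which $q$ vanishes extends to a longer one. By Proposition \ref{move} (a),
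there is a frame $(x_1,\dots,x_n,y)$. Put $\bb=q(y)$, let $P$ be the
orthogonal projection onto the span of all the vectors $x_i$, $A_jx_i$, $y$
and $A_jy$, and set
$$B_j=b_jP+(I-P)A_j(I-P),\qquad j=1,\dots,m.$$
Then $B_j-A_j\in\FH$, so $\bzero\in W(B_1,\dots,B_m)$. That is, for some unit
vector $u$, and with $w=(I-P)u$,
$$\|Pu\|^2\,\bb+q(w)=\bzero.$$
Since $w$ is orthogonal to $y$ and to every $A_jy$, the vector
$x_{n+1}=\|Pu\|\,y+w$ has norm one and satisfies $q(x_{n+1})=\bzero$. Like $y$
and $w$, it is orthogonal to $x_i$ and $A_jx_i$ for $i\le n$. This proves the
claim.

By induction we obtain an infinite orthonormal sequence with
$\la A_jx_i,x_l\ra=0$ for all $i,j,l$. Every $A_j$ compresses to zero on its
closed span, so $\bzero\in\Lambda_\infty(\bA)$. Thus the four sets coincide,
and they are convex because each $S_k(\bA)$ is. \qed

\end{document}
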